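# A short proof of the Gursky–Zhang rigidity theorem for Bach-flat manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursky and Zhang proved that a compact Bach-flat four-manifold with umbilic, $S$-flat boundary is conformal to the hemisphere if a Yamabe metric of scalar curvature 12 induces the unit round metric on the boundary. We give a short, self-contained proof. It replaces their infinite-order expansion of the metric and their appeal to real analyticity by one linear lemma, proved by three integrations by parts.

## 1. The theorem

Let $M$ be a compact connected four-manifold with boundary $\Sigma$. Metrics and tensors are smooth up to the boundary. We use orthonormal frames and sum over repeated indices. The indices $a,b,c,d,e$ run from 0 to 3. Along $\Sigma$, the index 0 is the outward unit normal $\nu$, and $i,j,k,l$ are tangential. A tensor *vanishes on $\Sigma$* if all its components, including the normal ones, vanish there.

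Let $W$ be the Weyl tensor, $P=\frac12(\mathrm{Ric}-\frac R6 g)$ the Schouten tensor, and $H$ the mean curvature of $\Sigma$. The Bach tensor and the boundary tensor $S$ of Chang and Ge [CG] are
$$B_{ac}=\nabla_b\nabla_dW_{abcd}+P_{bd}W_{abcd},\tag{1}$$
$$S_{ij}=\nabla_aW_{ai0j}+\nabla_aW_{aj0i}-\nabla_0W_{0i0j}+\tfrac43HW_{0i0j}.\tag{2}$$

**Theorem** (Gursky–Zhang). *Let $\hat g$ be a metric on $M$ with $B=0$, $S=0$ and umbilic boundary. Suppose that a metric $g$ conformal to $\hat g$ has $R=12$ and $H=0$, and that $(\Sigma,g|_\Sigma)$ is isometric to the unit sphere $S^3$. Then $(M,g)$ is isometric to the standard hemisphere $S^4_+$.*

Every Yamabe metric has $H=0$, so this contains the main theorem of [GZ], Theorem 1.2, in full.

### Previous work

Hang and Wang [HW, Theorem 4.1] proved that a compact Einstein manifold whose boundary is totally geodesic and isometric to the unit sphere is the hemisphere. The proof in [GZ], which is the only earlier proof of the Theorem that I know, follows their outline. It has four parts:

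1. a computation showing that $W$ vanishes on $\Sigma$;
2. formulas for the first four normal derivatives of the metric, with a lemma from another paper relating the third derivative to $S$;
3. an induction showing that $g$ agrees with the round metric to infinite order along $\Sigma$;
4. analytic continuation on the Riemannian double, using harmonic coordinates and the analyticity theorem for nonlinear elliptic systems.

Carleman estimates have been used to prove unique continuation for Einstein metrics by Anderson–Herzlich [AH], Biquard [Bi] and, at the level of curvature, Wong–Yu [WY]. Those arguments compare two metrics and must fix a gauge.

### What is new

The contribution is the proof. Parts 2–4 are removed, and part 1 is reduced to a few lines. We show that the trace-free Ricci tensor vanishes, and then that the whole curvature tensor equals that of the unit sphere. Each time, the tensor in question satisfies $|\Delta U|\le K|U|$ and has zero Cauchy data, so no gauge is needed.

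The Cauchy data vanish on the *entire* boundary. Uniqueness therefore follows from a single global estimate, without cutoff functions or a continuation argument. We prove this estimate in full.

We keep one idea from [GZ, Lemma 3.2], namely integrating $B_{00}$ over $\Sigma$. We use no result of [GZ] or [HW], and we quote no regularity or unique continuation theorem. Besides basic Riemannian geometry, we need only the following textbook facts.

- **(A)** Bach-flatness and umbilicity are conformally invariant, and $W_{e^{2\phi}g}=e^{2\phi}W_g$ as $(0,4)$-tensors.
- **(B)** A closed manifold carries a Morse function. If it is connected and of dimension at least two, any finite subset can be moved into any nonempty open set by a diffeomorphism.
- **(C)** A closed connected manifold of constant curvature 1 has the unit sphere as a Riemannian covering space.

## 2. A uniqueness lemma

Write $\Delta=\nabla_a\nabla_a$. The lemma below is a special case of classical unique continuation [Ar]. Its proof is a form of Carleman's method, with a Hörmander-type exponential weight [Hö]. The device of displacing critical points is taken from Fursikov and Imanuvilov [FI].

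**Lemma.** *Let $U$ be a tensor field on $(M,g)$ with $|\Delta U|\le K|U|$ for some constant $K$. If $U$ and $\nabla U$ vanish on $\Sigma\neq\emptyset$, then $U\equiv0$.*

*Proof.* There is a smooth function $\psi$ on $M$ without critical points. Indeed, by (B) we may take a Morse function on the smooth double of $M$, move its finitely many critical points out of $M$, and restrict it to $M$.

Put $X=\nabla\psi$ and $\rho=|X|^2$. After scaling $\psi$ and adding a constant, we have $\rho\ge1$ and $\psi\ge1$. For $\lambda\ge1$ define
$$w=e^{\lambda\psi},\qquad u=e^{w/\lambda}U,\qquad v=2\nabla_Xu+\lambda\rho u,\qquad Q=\int_M\big(|\nabla u|^2+w^2|u|^2\big).$$
Note that $w\ge\lambda\geq 1$ and $\nabla w=\lambda wX$. All constants below, including those in $O(Q)$, are independent of $\lambda$. We estimate
$$I=\int_M\langle\Delta u+\rho w^2u,\;v\rangle$$
from both sides.

*Lower bound.* The product rule applied to $U=e^{-w/\lambda}u$ gives
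$$e^{w/\lambda}\Delta U=\Delta u+\rho w^2u-wv-w(\Delta\psi)u .$$
Hence $|\Delta u+\rho w^2u-wv|\le C_1w|u|$, where $C_1=K+\max|\Delta\psi|$. Therefore
$$I\ \ge\ \int_M w\big(|v|^2-C_1|u||v|\big)\ \ge\ -\tfrac14C_1^2\int_M w|u|^2\ \ge\ -\tfrac14C_1^2\,Q .$$

*Upper bound.* Since $u$ and $\nabla u$ vanish on $\Sigma$, we can integrate by parts without boundary terms:
$$\begin{aligned}
\int\langle\Delta u,2\nabla_Xu\rangle
&=\int\Big((\Delta\psi)|\nabla u|^2-2(\nabla_aX_b)\langle\nabla_au,\nabla_bu\rangle-2X_b\langle\nabla_au,[\nabla_a,\nabla_b]u\rangle\Big)=O(Q),\\
\int\langle\Delta u,\lambda\rho u\rangle
&=-\lambda\int\rho|\nabla u|^2-\lambda\int\langle\nabla_{\nabla\rho}u,u\rangle=-\lambda\int\rho|\nabla u|^2+O(Q),\\
\int\langle\rho w^2u,v\rangle
&=\int\big(\lambda\rho^2w^2-\operatorname{div}(\rho w^2X)\big)|u|^2=-\lambda\int\rho^2w^2|u|^2+O(Q).
\end{aligned}$$
In the first line, the commutator is a curvature term, bounded by a constant times $|u|$. The second line uses $\lambda\le w$. The third uses $\operatorname{div}(\rho w^2X)=2\lambda\rho^2w^2+w^2\operatorname{div}(\rho X)$. Adding the three lines and using $\rho\ge1$, we get $I\le(C_2-\lambda)Q$ for some constant $C_2$.

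The two bounds give $\lambda Q\le(\frac14C_1^2+C_2)Q$. For large $\lambda$ this forces $Q=0$, so $U\equiv0$. ∎

## 3. Proof of the Theorem

We work with the metric $g$. By (A) it is Bach-flat and $\Sigma$ is umbilic. Since $H=0$, the boundary is totally geodesic. Set
$$Z_{abcd}=R_{abcd}-(g_{ac}g_{bd}-g_{ad}g_{bc}),\qquad E_{ac}=Z_{abcb}=R_{ac}-3g_{ac}.$$
Thus $Z=0$ means that $g$ has constant curvature 1. Since $R=12$, we have $\operatorname{tr}E=0$, $P=\frac12(E+g)$, and
$$W_{abcd}=Z_{abcd}-\tfrac12\big(E_{ac}g_{bd}+E_{bd}g_{ac}-E_{ad}g_{bc}-E_{bc}g_{ad}\big).\tag{3}$$
The second Bianchi identity and its two contractions read
$$\nabla_eZ_{abcd}+\nabla_aZ_{becd}+\nabla_bZ_{eacd}=0,\tag{4}$$
$$\nabla_dZ_{abcd}=\nabla_bE_{ac}-\nabla_aE_{bc},\qquad \nabla_aE_{ab}=0.\tag{5}$$
From (3) and (5),
$$\nabla_dW_{abcd}=\tfrac12(\nabla_bE_{ac}-\nabla_aE_{bc}).\tag{6}$$

### Step 1. $E$, $Z$ and $W$ vanish on $\Sigma$.

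The boundary is totally geodesic and has curvature 1. So the Gauss and Codazzi equations give $Z_{ijkl}=Z_{ijk0}=0$ on $\Sigma$. Taking traces,
$$E_{ij}=Z_{0i0j},\qquad E_{0i}=0,\qquad E_{00}=E_{ii}.$$
Since $E_{00}+E_{ii}=0$, we get $E_{00}=0$. Then (3) gives $W_{0i0j}=\frac12E_{ij}$.

Define a one-form on $\Sigma$ by $Y_i=\nabla_dW_{0i0d}$. In the sum $\nabla_b\nabla_dW_{0b0d}$, the term $b=0$ vanishes by skew-symmetry. The other terms add up to $\operatorname{div}_\Sigma Y$, because $\nu$ is parallel along $\Sigma$. As $W$ is trace-free, (1) becomes
$$0=B_{00}=\operatorname{div}_\Sigma Y+\tfrac12E_{ij}W_{0i0j}=\operatorname{div}_\Sigma Y+\tfrac14|E|^2 .$$
Integrating over the closed manifold $\Sigma$ gives $E=0$ there. Hence the remaining components $Z_{0i0j}=E_{ij}$ of $Z$ vanish on $\Sigma$, and so does $W$, by (3).

In particular, *all tangential covariant derivatives of $E$, $Z$ and $W$ vanish on $\Sigma$.* We use this repeatedly below.

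### Step 2. $E\equiv0$.

Write $\hat g=e^{2\phi}g$. Since $W$ vanishes on $\Sigma$, fact (A) gives $\hat W=0$ and $\hat\nabla\hat W=e^{2\phi}\nabla W$ there. So only the normal derivatives survive in formula (2) for $\hat g$, and the hypothesis $S=0$ reduces to $\nabla_0W_{0i0j}=0$. By (6) and (5), on $\Sigma$,
$$\nabla_0E_{ij}=2\nabla_dW_{i0jd}=2\nabla_0W_{0i0j}=0,\qquad \nabla_0E_{0b}=\nabla_aE_{ab}=0 .$$
Thus $E$ and $\nabla E$ vanish on $\Sigma$.

Now substitute (6) into $B=0$ and use $\nabla_bE_{bc}=0$. This gives, on $M$, the familiar form of the Bach equation at constant scalar curvature (compare [TV]):
$$\Delta E_{ac}=[\nabla_b,\nabla_a]E_{bc}-W_{abcd}E_{bd}.$$
Both terms on the right are contractions of curvature with $E$. Since $M$ is compact, $|\Delta E|\le K|E|$ for some $K$. The Lemma gives $E\equiv0$.

### Step 3. $Z\equiv0$.

By (5) and the curvature symmetries, $Z$ is now divergence-free in every index. Together with (4), this gives on $\Sigma$
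$$\nabla_0Z_{0jcd}=\nabla_aZ_{ajcd}=0,\qquad \nabla_0Z_{ijcd}=-\nabla_iZ_{j0cd}-\nabla_jZ_{0icd}=0 .$$
Thus $Z$ and $\nabla Z$ vanish on $\Sigma$. Applying $\nabla_e$ to (4) gives, on $M$,
$$\Delta Z_{abcd}=-[\nabla_e,\nabla_a]Z_{becd}-[\nabla_e,\nabla_b]Z_{eacd}.$$
So $|\Delta Z|\le K'|Z|$ for some $K'$, and the Lemma gives $Z\equiv0$. Hence $g$ has constant curvature 1.

### Step 4. $(M,g)$ is the hemisphere.

Let $r$ be the distance to the totally geodesic boundary. The Jacobi equation gives $g=dr^2+\cos^2(r)\,g_{S^3}$ near $\Sigma$. Attaching a standard hemisphere along $\Sigma$ therefore produces a smooth closed connected manifold $N$ of constant curvature 1.

By (C) there is a Riemannian covering $S^4\to N$. Since $\operatorname{Vol}N>\frac12\operatorname{Vol}S^4$, its degree is less than 2, so $N=S^4$. The closed connected totally geodesic hypersurface $\Sigma\subset S^4$ is an equator, and $M$ is one of the two hemispheres that it bounds. ∎

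**Remark.** Steps 1–3 use neither the topology of $\Sigma$ nor the sign of its curvature. For any $\kappa\in\mathbb R$ they apply with $Z_{abcd}=R_{abcd}-\kappa(g_{ac}g_{bd}-g_{ad}g_{bc})$, $E=\mathrm{Ric}-3\kappa g$ and $P=\frac12(E+\kappa g)$. So a compact connected Bach-flat four-manifold with $R=12\kappa$ has constant curvature $\kappa$ whenever its boundary is nonempty, totally geodesic, $S$-flat and of constant curvature $\kappa$. The boundary need not be connected.
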